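\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\FW}{\mathrm{FW}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\Z}{\mathbb{Z}}

\title{Cubulable groups with fixed-point properties\\ and no finite quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n\geq 1$, we construct a torsion-free acylindrically hyperbolic group that acts properly and cocompactly on a median graph of cubical dimension $n+1$, has bounded orbits on every median graph of smaller cubical dimension, and has no proper finite-index subgroup. We then prove that any two acylindrically hyperbolic cubulable groups have a common quotient that is again acylindrically hyperbolic and cubulable. These results confirm two conjectures of Genevois, the first one in the optimal dimension. We also show that a common quotient may need more dimensions than the two original groups.
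\end{abstract}

\tableofcontents

\section{Introduction}

A group that acts on a median graph, or equivalently on a CAT(0) cube complex, may need many dimensions in order to do so. This is measured by the property $(\FW_n)$, which asks that every action on a median graph of cubical dimension at most $n$ have bounded orbits. The case $n=1$ is Serre's property $(\mathrm{FA})$. Call an action \emph{geometric} if it is proper and cocompact, and call a group \emph{cubulable in dimension $d$} if it acts geometrically on a median graph of cubical dimension $d$. An infinite group that is cubulable in dimension $n+1$ satisfies at best $(\FW_n)$. In this article, we show that this extreme behaviour can be shared by all the finite-index subgroups of a group, and that it occurs among the quotients of every acylindrically hyperbolic cubulable group.

\paragraph{State of the art.} Genevois proved in \cite{Gen} that a finitely generated group with no non-abelian free subgroup fails $(\FW_n)$ exactly when some subgroup of index $\leq n$ maps to $\mathbb{D}_\infty$ with infinite image. He also built two families of cubulable groups with $(\FW_n)$ from graph products of finite groups. The groups of \cite[Corollary~3.6]{Gen} are cubulable in dimension $n+1$, but they are virtually products of free groups. The family of \cite[Theorem~3.7]{Gen} contains acylindrically hyperbolic groups, cubulated in dimension at least $2^n$. All these groups have torsion, and they all have finite-index subgroups that fail $(\FW_1)$.

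After the lower bounds on cubical dimension found by Jankiewicz \cite{Jan}, Munro proved that random groups satisfy $(\FW_n)$, which yields cubulable hyperbolic examples \cite{Mun}. By Agol's theorem \cite{Agol}, every infinite cubulable hyperbolic group virtually surjects onto $\Z$, so here too the property is lost in a finite-index subgroup. Jankiewicz and Wise constructed an infinite cubulable group all of whose finite-index subgroups satisfy $(\FW_1)$ \cite{JW}. We know of no earlier example for $(\FW_2)$.

Fixed-point properties pass to quotients, and so does the absence of finite-index subgroups. It is therefore natural to look for common quotients. Hull proved that two finitely generated acylindrically hyperbolic groups have an acylindrically hyperbolic common quotient \cite{Hull}. Cubulability is known to survive in suitable small cancellation quotients of hyperbolic groups \cite{Wise21,FW} and of free products \cite{MS,JW}. Arenas, Jankiewicz and Wise constructed cubical small cancellation quotients for compact non-positively curved cube complexes that are not products \cite{AJW}. However, metric cubical small cancellation conditions do not by themselves make a quotient cubulable \cite{AH}.

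\paragraph{Main results.} Our first theorem strengthens both families of examples of \cite{Gen}.

\begin{thm}\label{thm:Examples}
For every $n\geq 1$, there is a torsion-free acylindrically hyperbolic group that
\begin{itemize}
\item is cubulable in dimension $n+1$;
\item satisfies $(\FW_n)$;
\item has no proper finite-index subgroup.
\end{itemize}
More generally, every group $C$ that is cubulable in dimension $\leq n+1$ embeds into an acylindrically hyperbolic group with these three properties, which is torsion-free if $C$ is.
\end{thm}

\noindent
This proves Conjecture~4.6 of \cite{Gen} with the smallest possible dimension. It also answers Question~4.5 and solves Problem~4.3 there. Our second theorem is Conjecture~4.7 of \cite{Gen}. It requires no hypothesis on torsion, hyperbolicity or residual finiteness.

\begin{thm}\label{thm:Common}
Any two acylindrically hyperbolic cubulable groups have a common quotient that is acylindrically hyperbolic and cubulable. This quotient can be chosen to contain any given cubulable group.
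\end{thm}

\noindent
For instance, as anticipated in \cite{Gen}, it follows that every cubulable group embeds into a $2$-generated cubulable group. The proofs of the two theorems combine as follows.

\begin{cor}\label{cor:Quotients}
Let $A$ be an acylindrically hyperbolic cubulable group. For every sufficiently large $n$, some acylindrically hyperbolic quotient of $A$ is cubulable in dimension $n+1$, satisfies $(\FW_n)$, and has no proper finite-index subgroup.
\end{cor}

\noindent
One might hope for a version of Theorem~\ref{thm:Common} in which the dimension does not increase. We show in Section~\ref{section:Final} that this is false, already in dimension two.

\medskip\noindent
In Section~\ref{section:Hooks}, we impose relations by gluing flat rectangles along paths that make very wide turns, which we call \emph{hooks}. This adds no cube of dimension greater than two. The key point is that six hooks can be used to produce arbitrarily many. Theorem~\ref{thm:Examples} is deduced in Section~\ref{section:Examples}. In Section~\ref{section:Acyl}, we create six hooks in any acylindrically hyperbolic cubulable group, modulo a finite normal subgroup, by changing its walls.

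Several ideas come from earlier work. The plan of deducing Theorem~\ref{thm:Examples} from a common quotient construction, and the use of the Helly property for fixed-point sets, are from \cite{Gen}. Our relations are in the spirit of the Rips construction \cite{Rips}. Lemma~\ref{lem:Elliptic} is a variation on arguments from \cite{Sageev,Jan}, and constraining flats by conjugations is a classical device, see \cite{Bridson}. Pairing distant hyperplanes along a long word goes back to Wise \cite{Wise04,Wise21}; see also \cite{FW}. Fioravanti and Hagen changed the cubulation of a fixed hyperbolic group by a different surgery on hyperplanes \cite{FH}.

\section{Adding relations without adding dimensions}\label{section:Hooks}

The aim of this section is the following statement. Being \emph{$d$-hooked} is a property of a group and a subgroup, given in Definition~\ref{def:Hooked}.

\begin{prop}\label{prop:Common}
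Let $d\geq 2$, let $(A,H_A)$ and $(B,H_B)$ be $d$-hooked, and let $C$ be cubulable in dimension $\leq d$. Then $A\ast B\ast C$ has a quotient $Q$ such that:
\begin{itemize}
\item[(i)] $Q$ is $d$-hooked, hence acylindrically hyperbolic and cubulable in dimension $\leq d$;
\item[(ii)] $H_A\to Q$ and $H_B\to Q$ are surjective, and $C\to Q$ is injective;
\item[(iii)] $Q$ is torsion-free if $A$, $B$ and $C$ are.
\end{itemize}
\end{prop}

\subsection{Conventions}

We identify a median graph with its cube-completion, and \emph{dimension} means cubical dimension. We freely use projections onto convex subgraphs, the Helly property for finitely many convex subgraphs, and the fact that disjoint convex subgraphs are separated by a hyperplane. In finite dimension, a group with bounded orbits fixes a vertex of the cubical subdivision.

The carrier of a hyperplane $J$ is denoted by $N(J)$, and the hyperplane bounding a halfspace $D$ by $\partial D$. A hyperplane \emph{crosses} a subgraph if it separates two of its vertices. Two hyperplanes are \emph{strongly separated} if they are distinct, not transverse, and no hyperplane is transverse to both. The following facts are immediate.
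\begin{itemize}
\item[(H1)] If $D'\subset D$ are halfspaces with strongly separated boundaries, then no carrier meets both $D'$ and the complement of $D$.
\item[(H2)] Two halfspaces are disjoint if each one misses the carrier of the boundary of the other.
\item[(H3)] If a geodesic crosses $J,K,J'$ in this order and $K$ is transverse to neither $J$ nor $J'$, then $K$ separates $J$ from $J'$.
\end{itemize}

A \emph{direction} at a vertex is an edge at this vertex, that is, a vertex of its link. The \emph{angle} between two directions is their distance in the one-skeleton of the link. At each interior vertex, a path makes a \emph{turn}, namely the pair of directions given by its two edges there. A path whose turns all have angle $\geq 2$ is a convex geodesic.

Two directions at $v$ make an angle $\geq 3$ if and only if their hyperplanes are strongly separated. Indeed, if a hyperplane $K$ is transverse to both, then the three carriers share a vertex $z$. A common neighbour of the two directions is then given by $K$ if $z=v$, and by the first edge of a geodesic from $v$ to $z$ otherwise. The rest is clear.

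The \emph{contact graph} has the hyperplanes as vertices, two of them being adjacent when their carriers meet. It is hyperbolic \cite{Hagen}.

\begin{fact}\label{fact:WPD}
Let $G$ act geometrically on a median graph, and suppose that $gD\subset D$ for some $g\in G$ and some halfspace $D$ with $\partial D$ and $g\partial D$ strongly separated. Then $g$ is loxodromic and WPD on the contact graph. If $G$ is not virtually cyclic, then it is acylindrically hyperbolic.
\end{fact}

\begin{proof}
For $0<i<k$, a path from $\partial D$ to $g^k\partial D$ in the contact graph contains a hyperplane equal or transverse to $g^i\partial D$. No hyperplane does this for two values of $i$, so $g$ is loxodromic. The remaining assertions are \cite[Proposition~5.1]{BHS} and \cite[Theorem~1.2]{Osin}.
\end{proof}

\subsection{Hooks and rectangles}

Let $G$ act geometrically on a median graph $X$. Our basepoints $o$ will always have trivial stabilisers. Such a vertex can be created by adding \emph{spikes}: fix a vertex $x$ and, for each $g\in G$, join $gx$ to a new vertex $go$.

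A \emph{loop} at $o$ is a path from $o$ to some $go$, and we say that it \emph{represents} $g$. Loops are concatenated after translation. The \emph{initial direction} of a loop is its first edge, and its \emph{terminal direction} is the $g^{-1}$-translate of its last edge. These two directions at $o$ form its \emph{closing turn}.

\begin{definition}
A \emph{hook of width $w\geq 1$} is a loop cut into five non-trivial subpaths $p=p_0p_1p_2p_3p_4$ such that
$$|p_1|=|p_3| \quad\text{and}\quad |p_2|=|p_0|+|p_4|+w.$$
The four turns between the subpaths are its \emph{corners}, and its other interior turns are \emph{flat}. If $\gamma$ is a loop of length $w$ with the same basepoint, we call $p\gamma^{-1}$ a \emph{rectangle}. It has the same four corners, and all its other turns, including the closing turn, are flat.
\end{definition}

\noindent
Thus a rectangle has the shape of the boundary of a Euclidean rectangle with side lengths $|p_1|$ and $|p_2|$.

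A finite family of hooks and rectangles \emph{augments} the links of $X$ as follows. For each occurrence of a corner $\{\xi,\eta\}$ and each $g\in G$, add an edge between $g\xi$ and $g\eta$. For each occurrence of a flat turn $\{\xi,\eta\}$ and each $g\in G$, add a path of length two between $g\xi$ and $g\eta$, with a new midpoint. The family is \emph{admissible} if no added edge lies on a cycle of length $\leq 3$. Cycles of length one and two count.

\begin{definition}\label{def:Hooked}
Let $H\leq G$ and $d\geq 2$. The pair $(G,H)$ is \emph{$d$-hooked} if $G$ acts geometrically on a median graph of dimension $\leq d$ with an admissible family of six hooks that have the same basepoint and the same width, and that represent elements of $H$. The group $G$ is $d$-hooked if $(G,G)$ is.
\end{definition}

\begin{lemma}\label{lem:Fill}
Let $\mathcal R\sqcup\mathcal F$ be admissible, where $\mathcal R$ consists of rectangles and $\mathcal F$ of hooks. Let $\bar G$ be the quotient of $G$ obtained by killing the elements represented by $\mathcal R$. Then $\bar G$ acts geometrically on a median graph $\bar X$ of dimension $\leq\max(2,\dim X)$, and there is an equivariant cubical map $X\to\bar X$ such that:
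\begin{itemize}
\item the stabiliser of each cube is mapped isomorphically onto the stabiliser of its image, and $\bar G$ acts freely away from the image of $X$;
\item the link of the image of a vertex $v$ is the link of $v$ augmented by $\mathcal R$;
\item the image of $\mathcal F$ is admissible.
\end{itemize}
\end{lemma}

\begin{proof}
View $X/G$ as an orbihedron (a complex of groups) with fundamental group $G$. Along each member of $\mathcal R$, attach the corresponding Euclidean rectangle, tiled by unit squares and with trivial isotropy. Concretely, if the member represents $r$, first glue to $X$ the $G$-cover with monodromy $r$ of a thin collar of the boundary of the rectangle. Since $G$ acts freely on the new points, the rest of the rectangle can then be glued to the quotient along a non-singular open set. The resulting compact orbihedron has fundamental group $\bar G$.

At a vertex of $X$, the link in the local development is the link augmented by $\mathcal R$. By admissibility, it is simplicial and no added edge lies in a triangle, so it is flag. At the other vertices, the links are $4$-cycles. Hence the orbihedron is non-positively curved. By \cite[Theorem~III.$\mathcal C$.4.17]{BH}, it is developable and its simply connected development $\bar X$ is CAT(0). This gives the action and the first two items. The third one holds because augmenting the links of $\bar X$ by $\mathcal F$ amounts to augmenting those of $X$ by $\mathcal R\sqcup\mathcal F$.
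\end{proof}

We will also attach \emph{segments} with trivial isotropy to orbihedra. A segment between two vertices of $X/G$ replaces $G$ with $G\ast\Z$, and a segment between two different orbihedra produces the free product of their groups. The new group acts geometrically on a tree of copies of the old median graphs, joined by segments. The links only gain isolated vertices, which we call \emph{new directions}.

\begin{lemma}\label{lem:Close}
Start with an admissible family of hooks, and attach some segments. Close some of the hooks into rectangles, using loops that begin and end with new edges, do not backtrack, and contain a new direction in each interior turn. The resulting family is admissible.
\end{lemma}

\begin{proof}
Each additional turn is flat and consists of two distinct directions, at least one of which is new. In the augmented link, a new direction is incident only to added paths of length two. A cycle through it therefore contains two such paths, and has length at least four.
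\end{proof}

\subsection{Multiplying hooks}

\begin{definition}
A \emph{bouquet} is a family of loops $q_1,\dots,q_m$ at $o$, all of the same length, whose initial directions $\alpha_i$ and terminal directions $\omega_i$ satisfy the following conditions:
\begin{itemize}
\item each interior turn of each $q_i$ has angle exactly $2$;
\item any two of the $2m$ directions $\alpha_i,\omega_i$ make an angle $\geq 2$;
\item $\omega_i$ and $\alpha_j$ make an angle $\geq 3$ whenever $i\neq j$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:BouquetHooks}
Given a bouquet of $m\geq 6$ loops of length $w$, there is an admissible family of $m+1$ hooks of width $w$, each of which is a product of loops of the bouquet.
\end{lemma}

\begin{proof}
The complete directed graph on $\{1,\dots,m\}$, without loops, has an Eulerian circuit. Cutting this circuit gives $\lfloor m(m-1)/4\rfloor\geq m+1$ edge-disjoint directed trails of length four. To a trail $(i_0,\dots,i_4)$, associate the hook
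$$q_{i_0}\cdot q_{i_1}\cdot q_{i_2}^3\cdot q_{i_3}\cdot q_{i_4},$$
which has width $w$. The corners are pairwise distinct pairs $\{\omega_i,\alpha_j\}$ with $i\neq j$. The flat turns are the pairs $\{\omega_i,\alpha_i\}$ and the interior turns of the $q_i$. They have angle $\geq 2$, and none of them is a translate of a corner. So no added path of length two lies on a cycle of length $\leq 3$.

Consider a cycle of length $\leq 3$ made of corners and old edges. It cannot contain exactly one corner, because corners have angle $\geq 3$. It cannot contain exactly two, because the corners are distinct and no old edge joins two of the directions $\alpha_i,\omega_i$. It cannot contain three, because the corners form a bipartite graph.
\end{proof}

\begin{lemma}\label{lem:HooksBouquet}
Suppose that $X$ carries an admissible family of $m$ hooks of width $w$ at $o$, representing $h_1,\dots,h_m$. Then $X$ maps cubically and equivariantly to a median graph of dimension $\leq\max(2,\dim X)$ on which $G$ acts geometrically, and which carries a bouquet of loops of length $w$ representing $h_1,\dots,h_m$. Moreover, the $2m$ end directions of this bouquet pairwise make angles $\geq 4$.
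\end{lemma}

\begin{proof}
Attach $m$ segments $q_1,\dots,q_m$ of length $w$ from $o$ to itself, and close the $i$th hook with $q_i$. By Lemma~\ref{lem:Close}, we can apply Lemma~\ref{lem:Fill}. The relations identify the new free generators with the $h_i$, so the resulting group is $G$. The link at an interior vertex of $q_i$ is a path of length two. In the link of $o$, each $\alpha_i$ and each $\omega_i$ is a leaf, joined to an old direction by its own path of length two.
\end{proof}

\begin{cor}\label{cor:Hooked}
If $G$ is $d$-hooked, then it is acylindrically hyperbolic.
\end{cor}

\begin{proof}
Take the bouquet given by Lemma~\ref{lem:HooksBouquet}. Every reduced word in the $q_i^{\pm1}$ is a convex geodesic, so the $h_i$ generate a non-abelian free group. The line $\cdots q_1q_1\cdots$ is convex, and it crosses two strongly separated hyperplanes at $o$. Hence Fact~\ref{fact:WPD} applies to $h_1^2$.
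\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Common}]
Let $X_A,X_B,X_C$ be the three median graphs, with basepoints $o_A,o_B,o_C$ (add spikes to $X_C$ if needed). Subdivide each of them twice. This preserves admissibility: the links of old vertices do not change, and at a new vertex a hook makes a flat turn between two opposite directions. Now all loops have even length, and the widths $w_A,w_B$ of the hooks are at least four.

Fix finite generating sets of $A,B,C$ not containing the identity, and a loop representing each generator. By alternating Lemmas~\ref{lem:HooksBouquet} and~\ref{lem:BouquetHooks}, we may assume that $X_A$ and $X_B$ carry admissible families with as many hooks as we like, representing elements of $H_A$ and $H_B$. This changes neither the widths nor the lengths of the chosen loops.

Join $o_A$ to $o_B$ and to $o_C$ by two edges, called \emph{bridges}. The group is now $A\ast B\ast C$. Let $s$ be a generator of $B$, represented by a loop $e_1\cdots e_k$ with $k$ even. Let $\tau_0=\tau_k$ be the bridge from $o_A$ to $o_B$. For $0<i<k$, attach a segment $\tau_i$ from $o_A$ to the endpoint of $e_i$. We give it length $w_A-2$ if $i$ is odd, and length $1$ if $i$ is even. The loops
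$$\gamma_i=\tau_{i-1}e_i\tau_i^{-1},\qquad 1\leq i\leq k,$$
all have length $w_A$, and their product represents $s$. Moreover, $\gamma_1,\dots,\gamma_{k-1}$ form a basis of a free factor complementary to the previous group. Use the $\gamma_i$ to close $k$ unused hooks of $X_A$, representing $h_1,\dots,h_k\in H_A$. The relations $\gamma_i=h_i$ eliminate the new generators and leave the single relation $s=h_1\cdots h_k$.

Do this for all the generators of $B$ and $C$. Do the same for the generators of $A$, using hooks of $X_B$ and the first bridge in the opposite direction. Keep six hooks of $X_A$ unused. By Lemma~\ref{lem:Close}, the rectangles and these six hooks form an admissible family. Lemma~\ref{lem:Fill} then gives a $d$-hooked quotient $Q$ of $A\ast B\ast C$, and (i) follows from Corollary~\ref{cor:Hooked}.

The images of $B$ and $C$ lie in the image of $H_A$, and the image of $A$ lies in the image of $H_B$. Hence $H_A$ and $H_B$ both surject onto $Q$. No corner lies in $X_C$, so the links of $X_C$ remain full subcomplexes of the new links. Thus $X_C$ maps by a local isometry, hence injectively. Since $o_C$ has trivial stabiliser, $C\to Q$ is injective. Finally, (iii) follows from the description of the stabilisers in Lemma~\ref{lem:Fill}.
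\end{proof}

\section{Cubulable groups with $(\FW_n)$ and no finite quotient}\label{section:Examples}

We obtain Theorem~\ref{thm:Examples} by applying Proposition~\ref{prop:Common} to two groups. The first one is responsible for the fixed-point property.

\begin{prop}\label{prop:Seed}
For every $n\geq 1$, there is an $(n+1)$-hooked pair $(\Pi,H)$ such that $\Pi$ is torsion-free and $H$ has bounded orbits in every action of $\Pi$ on a median graph of dimension $\leq n$.
\end{prop}

\subsection{Forcing fixed points}

In this subsection, $Y$ is a median graph of dimension $\leq n$, and $\nu=n!$. We write $\Fix(g)$ for the set of vertices fixed by an automorphism $g$.

\begin{lemma}\label{lem:Elliptic}
Let $g$ be an automorphism of $Y$ that fixes a vertex.
\begin{itemize}
\item[(a)] If a halfspace $D$ misses $\Fix(g^\nu)$, then $g^iD\cap D=\emptyset$ for some $1\leq i\leq n$.
\item[(b)] The convex hull of $\Fix(g)$ is contained in $\Fix(g^\nu)$.
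\end{itemize}
\end{lemma}

\begin{proof}
Let $y\in\Fix(g)$, and let $D$ be a halfspace not containing $y$. The hyperplanes $g^i\partial D$, $0\leq i\leq n$, are not pairwise transverse. So there is some $1\leq i\leq n$ such that $\partial D$ and $g^i\partial D$ are not transverse. The halfspaces $D$ and $g^iD$ both miss $y$ and lie at the same distance from it, so they are disjoint or equal. If they are equal, then $g^\nu$ preserves $D$ and fixes the projection of $y$ onto $D$. This proves (a).

Let $z$ be in the convex hull of $\Fix(g)$. A halfspace $D$ containing $z$ but not $y$ meets $\Fix(g)$. Hence $D$ and $g^iD$ cannot be disjoint, and $g^\nu D=D$. So $g^\nu z$ lies in all such halfspaces. As $d(y,g^\nu z)=d(y,z)$, we get $g^\nu z=z$.
\end{proof}

\begin{lemma}\label{lem:Serre}
Let $x_1,\dots,x_6$ be automorphisms of $Y$, and set
$$\Omega=\{x_k\mid 1\leq k\leq 6\}\cup\{x_l^{j}x_k^{-i}\mid 1\leq k<l\leq 6,\ 1\leq i,j\leq n\}.$$
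If each element of $\Omega$ fixes a vertex, then the $x_k^{\nu^2}$ have a common fixed vertex.
\end{lemma}

\begin{proof}
Let $Y_k$ be the convex hull of $\Fix(x_k^\nu)$. By Lemma~\ref{lem:Elliptic}(b), it is fixed by $x_k^{\nu^2}$. By the Helly property, it suffices to show that the $Y_k$ pairwise intersect.

Otherwise, for some $k<l$, a halfspace $D$ contains $Y_l$ and misses $Y_k$. Lemma~\ref{lem:Elliptic}(a) gives $1\leq i,j\leq n$ such that $x_k^{-i}D\subset D^c$ and $x_l^jD^c\subset D$. The first inclusion is strict, because $x_k^{-i}D$ misses $\Fix(x_k)\subset D^c$. Hence $x_l^jx_k^{-i}D\subsetneq D$, which is impossible for an automorphism that fixes a vertex.
\end{proof}

Set $d=n+1$. For $1\leq j\leq d$, consider the isometry of $\mathbb R^d$ given by
$$a_j(t_1,\dots,t_d)=(-t_1,\dots,-t_{j-1},\,t_j+1,\,t_{j+1},\dots,t_d),$$
and let $\Lambda=\langle a_1,\dots,a_d\rangle$. Since $a_ja_ia_j^{-1}=a_i^{-1}$ for $i<j$, every element of $\Lambda$ can be written as $a_1^{k_1}\cdots a_d^{k_d}$. This element sends $0$ to $(k_1,\dots,k_d)$, and it translates the $j$th coordinate if $j$ is the last index with $k_j\neq0$. So $\mathbb R^d/\Lambda$ is a non-positively curved cube complex with one vertex. Its edges are the loops $a_j$, and the two ends of $a_j$ are opposite directions.

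\begin{lemma}\label{lem:Flat}
In every action of $\Lambda$ on $Y$, some $a_j$ has bounded orbits.
\end{lemma}

\begin{proof}
The $a_i^2$ are translations and generate a copy of $\Z^{n+1}$. This group cannot act freely on a contractible complex of dimension $\leq n$. Hence some element $u=a_1^{2k_1}\cdots a_j^{2k_j}$ with $k_j\neq 0$ has bounded orbits. The elements $u$ and $a_jua_j^{-1}$ commute and have bounded orbits, so their product $a_j^{4k_j}$ has bounded orbits too.
\end{proof}

\subsection{Construction of the examples}

\begin{proof}[Proof of Proposition~\ref{prop:Seed}]
Take $\mathbb R^d/\Lambda$ and a rose with one vertex $o$ and six edges $x_1,\dots,x_6$. For each word $u\in\Omega$ and each $1\leq j\leq d$, attach a cylinder made of $|u|$ squares, with one boundary circle along $u$ and the other along $a_j^{|u|}$. Let $\Pi$ be the fundamental group of the resulting complex, based at $o$.

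At the vertex of $\mathbb R^d/\Lambda$, the cylinders add paths of length two between opposite directions. Let $\alpha_k,\omega_k$ be the two ends of $x_k$. At $o$, the cylinders add paths of length two exactly between the pairs $\{\alpha_k,\omega_k\}$, $\{\alpha_k,\alpha_l\}$ and $\{\omega_k,\omega_l\}$, where $k\neq l$. So the complex is non-positively curved and has dimension $n+1$, and $\Pi$ is torsion-free. The angle between $\omega_k$ and $\alpha_l$ is $2$ if $k=l$ and $4$ otherwise. Hence the six loops $x_k^{\nu^2}$ form a bouquet. If $H$ is the subgroup they generate, then $(\Pi,H)$ is $(n+1)$-hooked by Lemma~\ref{lem:BouquetHooks}.

Let $\Pi$ act on a median graph of dimension $\leq n$, which we subdivide. By Lemma~\ref{lem:Flat}, some $a_j$ fixes a vertex. Every element of $\Omega$ is conjugate to a power of this $a_j$. So $H$ fixes a vertex by Lemma~\ref{lem:Serre}.
\end{proof}

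\begin{proof}[Proof of Theorem~\ref{thm:Examples}]
Burger and Mozes constructed an infinite simple group $S$ acting freely and cocompactly on a product of two regular trees \cite{BM}. The links of the quotient square complex are complete bipartite graphs. Choose a closed horizontal path in it that is cyclically without backtracking. All its turns have angle $2$. Take the wedge of six copies of the complex at the basepoint of this path. The six copies of the path form a bouquet, since different copies contribute different components of the link. So the free product $S^{\ast 6}$ is $2$-hooked. It is torsion-free. It has no proper finite-index subgroup, being generated by infinite simple groups.

Apply Proposition~\ref{prop:Common} to $S^{\ast6}$, $(\Pi,H)$ and $C$, with $d=n+1$. The resulting group $Q$ is $(n+1)$-hooked, is acylindrically hyperbolic, contains $C$, and is torsion-free if $C$ is. As a quotient of $S^{\ast6}$, it has no proper finite-index subgroup. As $H$ surjects onto $Q$ under $\Pi\to Q$, Proposition~\ref{prop:Seed} shows that $Q$ satisfies $(\FW_n)$. Since $Q$ is infinite, its cubulation has dimension exactly $n+1$.
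\end{proof}

\section{Hooks in acylindrically hyperbolic groups}\label{section:Acyl}

An acylindrically hyperbolic group has a maximal finite normal subgroup \cite{DGO}. The quotient by this subgroup is acylindrically hyperbolic and has no non-trivial finite normal subgroup \cite[Section~5]{Hull}. The rest of our results follow from the next theorem.

\begin{thm}\label{thm:Hooked}
Let $G$ be an acylindrically hyperbolic cubulable group, and let $F$ be its maximal finite normal subgroup. Then $G/F$ is $d$-hooked for some $d$.
\end{thm}

\noindent
A given cubulation need not contain any turn of angle $\geq 3$, so we have to change it. In Section~\ref{section:Chords}, we find six long geodesics whose translates overlap little. In Section~\ref{section:Walls}, we merge almost all the hyperplanes crossing these geodesics in pairs. Each geodesic then shrinks to a path of length ten with wide turns.

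\subsection{Chords}\label{section:Chords}

\begin{lemma}\label{lem:Radical}
If $G$ is cubulable and $F$ is a finite normal subgroup, then $G/F$ is cubulable.
\end{lemma}

\begin{proof}
Let $G$ act geometrically on $X$, subdivided so that $F$ fixes a vertex. The vertices fixed by $F$ form a $G$-invariant median subalgebra. This is the vertex-set of a median graph $X_F$, in which $u$ and $v$ are adjacent when no other fixed vertex lies between them \cite{Roller}. For such $u,v$, the edges at $u$ that begin geodesics to $v$ span an $F$-invariant cube. The vertex of this cube opposite to $u$ is fixed by $F$, so it is $v$. Hence $d(u,v)\leq\dim X$, and $X_F$ is locally finite. The group $G/F$ acts on it with finite stabilisers and finitely many orbits of vertices.
\end{proof}

From now on, $G$ is acylindrically hyperbolic, is cubulable, and has no non-trivial finite normal subgroup. The \emph{position} of a hyperplane along a geodesic that it crosses is the index of the corresponding edge.

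\begin{prop}\label{prop:Chords}
There are a geometric action of $G$ on a median graph $X$, a vertex $x$, an integer $\Delta\geq1$, and geodesics $\sigma_1,\dots,\sigma_6$ from $x$ to vertices of $Gx$, of even lengths $\geq 300\Delta$, such that:
\begin{itemize}
\item[(C1)] two hyperplanes whose positions along $\sigma_i$ differ by at least $\Delta$ are strongly separated;
\item[(C2)] if $(g,i)\neq(g',i')$, then any two hyperplanes crossing both $g\sigma_i$ and $g'\sigma_{i'}$ have positions along $g\sigma_i$ that differ by less than $\Delta$.
\end{itemize}
\end{prop}

\noindent
The translates of the $\sigma_i$ will be called \emph{chords}. By (C2), $G$ permutes them freely.

\begin{proof}
Let $G$ act geometrically on $X$. We may assume that the action is essential \cite[Proposition~3.5]{CS}. The group $G$ contains a Morse element of infinite order \cite{Sisto} and is not virtually cyclic. So $X$ is irreducible, and $G$ fixes no point of its visual boundary. By Proposition~5.1 and the Double Skewering Lemma of \cite{CS}, the hypothesis of Fact~\ref{fact:WPD} holds. It still holds after subdividing $X$, which we do. Then vertices in the same orbit are at even distance, and every element of infinite order has a combinatorial axis \cite{Haglund}.

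We use the following result of Antol\'in, Minasyan and Sisto \cite[Section~5]{AMS}. Suppose that a group acts coboundedly on a hyperbolic space with a loxodromic WPD element, is not virtually cyclic, and has no non-trivial finite normal subgroup. Then it contains a loxodromic element $a$ such that
\begin{equation}\label{eq:Malnormal}
ua^ku^{-1}\in\langle a\rangle \text{ for some } k\neq 0 \quad\Longrightarrow\quad u\in\langle a\rangle .
\end{equation}
Apply this to the contact graph. Let $\ell\subset X$ be an axis of $a$, oriented by $a$, let $\lambda$ be the translation length, and let $x\in\ell$. The hyperplanes crossing $\ell$ form finitely many $\langle a\rangle$-orbits, and $a$ is loxodromic on the contact graph. So there is an $R$ such that hyperplanes whose positions along $\ell$ differ by at least $R$ are strongly separated.

\begin{claim}\label{claim:Overlap}
There is a $P$ such that, for $u\notin\langle a\rangle$, at most $P$ hyperplanes cross both $\ell$ and $u\ell$.
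\end{claim}

\noindent
Fix $J$ crossing $\ell$, and $q$ such that $J$ and $a^qJ$ are strongly separated. The stabiliser of the pair $(J,a^qJ)$ is finite, because it fixes the unique vertex of $N(J)$ closest to $N(a^qJ)$. If many hyperplanes cross both $\ell$ and $u\ell$, then, by (H3), both $a^iJ$ and $a^{i+q}J$ cross $u\ell$ for many values of $i$. Each pair $u^{-1}a^i(J,a^qJ)$ then crosses $\ell$, and its two members are separated by a fixed number of hyperplanes. By (H3) again, these pairs lie in a finite set of $\langle a\rangle$-orbits that does not depend on $u$. So, for suitable $j(i)$, the elements $a^{-j(i)}u^{-1}a^i$ lie in a finite set that does not depend on $u$. If there are enough values of $i$, two of these elements coincide. Then $u\in\langle a\rangle$ by \eqref{eq:Malnormal}, which proves the claim.

\medskip\noindent
Fix $b\notin\langle a\rangle$ and a path $\beta$ from $x$ to $bx$. By the claim, we can choose $c\geq R$ such that every hyperplane crossing both $\ell$ and $\beta\cup b\ell\cup b^{-1}\beta\cup b^{-1}\ell$ crosses $\ell$ within distance $c-R$ of $x$. Set $r=10^4$, and let $k$ be large. Distribute the integers $k+1,\dots,k+6r$ into six sequences of length $r$. For each such sequence $(k_1,\dots,k_r)$, put
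$$u_1=1,\qquad v_i=u_ia^{k_i},\qquad u_{i+1}=v_ib,\qquad \ell_i=u_i\ell,$$
and let $\sigma$ be a geodesic from $x$ to $v_rx$. These are our six geodesics.

The $i$th \emph{core} of $\sigma$ is the set of hyperplanes that cross $\ell_i$ between $u_ix$ and $v_ix$, at distance more than $c$ from both. For $K$ in this core, let $K^+$ be the side containing the positive end of $\ell_i$, and $K^-$ the other side. Let $K_0$ be the hyperplane $R$ positions after $K$ along $\ell_i$. By the choice of $c$, the line $\ell_{i+1}$ lies on the positive side of $K_0$. If $K'$ is in the next core, (H1) thus gives $N(K')\subset K^+$. Symmetrically, $\ell_i$ and $N(K)$ lie in $K'^-$. By (H2), $K'^+\subsetneq K^+$. By induction, if $K$ and $K'$ are in the $i$th and $j$th cores with $i<j$, then
\begin{equation}\label{eq:Nested}
K'^+\subsetneq K^+,\qquad \ell_j\subset K^+,\qquad \ell_i\subset K'^-.
\end{equation}
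So the lines $\ell_i$ are pairwise distinct, and $\sigma$ crosses all its cores, in order. Compare $\sigma$ with the path that follows the lines $\ell_i$ and the paths $v_i\beta$. This shows that at most $e:=r(2c+2+|\beta|)$ hyperplanes crossing $\sigma$ lie in no core.

We take $k$ so large that each core has between $k\lambda/2$ and $2k\lambda$ elements, and that $k\lambda/2>e+rP+4R$. Set $\Delta=16k\lambda$. Then $|\sigma|\geq rk\lambda/2\geq300\Delta$. If the positions of $J$ and $J'$ along $\sigma$ differ by at least $\Delta$, then five consecutive cores are crossed entirely between $J$ and $J'$.

Each core contains four pairwise strongly separated hyperplanes. By (H1), the two middle ones separate $J$ from $J'$, so $J$ and $J'$ are strongly separated. This proves (C1). For the same reason, every hyperplane in the three middle cores separates $J$ from $J'$.

To prove (C2), suppose that $gJ$ and $gJ'$ cross one of our six geodesics $\sigma'$, whose data we denote with primes. We must show that $\sigma'=\sigma$ and $g=1$. The $g$-translates of three consecutive cores of $\sigma$, say with indices $i,i+1,i+2$, cross $\sigma'$. Each of them has more than $e+rP$ elements, so it shares more than $P$ hyperplanes with some core of $\sigma'$. By Claim~\ref{claim:Overlap},
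$$gu_{i+t}\langle a\rangle=u'_{j_t}\langle a\rangle\qquad (t=0,1,2)$$
for some distinct indices $j_t$. In particular, $g\ell_{i+t}=\ell'_{j_t}$ as oriented lines. Pick a hyperplane $K_t$ common to the two cores. By \eqref{eq:Nested}, we have $j_0<j_1<j_2$.

Suppose that $j_t<j<j_{t+1}$. The $j$th core of $\sigma'$ separates $K_t$ from $K_{t+1}$, so $g\sigma$ crosses it between them. It therefore shares more than $P$ hyperplanes with $g\ell_{i+t}$ or with $g\ell_{i+t+1}$. So $\ell'_j$ equals $\ell'_{j_t}$ or $\ell'_{j_{t+1}}$, which is impossible. Hence $j_t=j_0+t$.

Finally, $(u_i\langle a\rangle,u_{i+1}\langle a\rangle)=v_i(\langle a\rangle,b\langle a\rangle)$, and this pair of cosets has trivial stabiliser by \eqref{eq:Malnormal}. So $gv_i=v'_{j_0}$ and $gv_{i+1}=v'_{j_0+1}$. Since $v_i^{-1}v_{i+1}=ba^{k_{i+1}}$, we get $k_{i+1}=k'_{j_0+1}$. All the exponents are distinct, so $\sigma'=\sigma$, $j_0=i$ and $g=1$.
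\end{proof}

\subsection{New walls}\label{section:Walls}

We keep the notation of Proposition~\ref{prop:Chords}. Let $J$ cross a chord $\sigma$, and let $t\geq\Delta$. We denote by $D^+_\sigma(J,t)$ the halfspace that is bounded by the hyperplane $t$ positions after $J$ and that misses $N(J)$. We define $D^-_\sigma(J,t)$ in the same way, going $t$ positions before $J$. Statements about these halfspaces apply whenever the halfspaces exist.

\begin{lemma}\label{lem:Diverge}
If $J$ crosses two distinct chords $\sigma$ and $\sigma'$, then $D^{\pm}_\sigma(J,2\Delta)$ and $D^{\pm}_{\sigma'}(J,2\Delta)$ are disjoint, for all choices of signs.
\end{lemma}

\begin{proof}
Call these halfspaces $D$ and $D'$. By (C2), $\sigma'$ misses $D^\pm_\sigma(J,\Delta)$. The carrier of $\partial D'$ meets $\sigma'$, so it misses $D$ by (C1) and (H1). By symmetry and (H2), $D\cap D'=\emptyset$.
\end{proof}

Cut each $\sigma_i$ into ten consecutive \emph{blocks}, each of odd length $2L+1$ with $L\geq 10\Delta$. The integer $L$ may depend on the block. Cut all the chords equivariantly. The middle hyperplane of a block is its \emph{pivot}. Pair each of the first $L$ hyperplanes of the block with the hyperplane $L+1$ positions later. Every hyperplane of the block, except the pivot, now belongs to one pair. A \emph{tube} consists of such a pair, its \emph{ends}, together with the subsegment of the chord that begins and ends with the two corresponding edges. Distinct tubes with a common end lie in distinct chords.

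Let $\theta$ be a tube with ends $J,J'$. Choose once and for all a hyperplane of $\theta$ at least $5\Delta$ positions away from both ends. We consider three nested halfspaces
$$B(J,\theta)\supset M(J,\theta)\supset B^\ast(J,\theta),$$
all containing $N(J')$ and missing $N(J)$. They are bounded by hyperplanes of $\theta$: respectively, the one $2\Delta$ positions from $J$, the chosen one, and the one $2\Delta$ positions from $J'$. Thus $B^\ast(J,\theta)$ is the complement of $B(J',\theta)$. If $\theta'$ is another tube at $J'$, then Lemma~\ref{lem:Diverge} gives
\begin{equation}\label{eq:Branch}
B(J',\theta')\subset B^\ast(J,\theta).
\end{equation}

Consider the graph whose vertices are the hyperplanes of $X$ and whose edges are the tubes. Induction on \eqref{eq:Branch} gives the following.

\begin{fact}\label{fact:Tree}
If a path without backtracking in this graph leaves $J$ through $\theta$ and ends at $J''$, then $N(J'')\subset B^\ast(J,\theta)$. In particular, the components of the graph are trees. \qed
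\end{fact}

\noindent
We simply call these components \emph{trees}. Each tree $T$ defines a wall on the vertex-set of $X$: two vertices lie on opposite sides when they are separated by an odd number of hyperplanes of $T$. Adjacent vertices are separated by exactly one wall, so distinct trees give distinct walls. Let $X'$ be the median graph dual to this $G$-invariant wallspace \cite{Sageev,CN}, with metric $d'$. There is an equivariant map from the vertices of $X$ to those of $X'$, and the distance between the images of two vertices is the number of walls separating them. Let $\kappa$ be the maximal length of a chord.

\begin{lemma}\label{lem:Proper}
For all vertices $y,z$ of $X$, we have $d'(y,z)\geq d(y,z)/(\kappa+1)$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the set of hyperplanes separating $y$ from $z$. Call $J\in\mathcal S$ \emph{single} if its tree contains no other element of $\mathcal S$. The number of single hyperplanes is at most $d'(y,z)$. Call a chord \emph{long} if it crosses two elements of $\mathcal S$ whose positions differ by at least $6\Delta$.

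If $J\in\mathcal S$ is not single, then Fact~\ref{fact:Tree} provides a tube $\theta$ at $J$ such that a geodesic from $y$ to $z$ meets both $N(J)$ and $B^\ast(J,\theta)$. Hence
\begin{equation}\label{eq:NotSingle}
\partial B^\ast(J,\theta)\in\mathcal S,
\end{equation}
and the chord containing $\theta$ is long. So at most $\kappa$ times as many hyperplanes are not single as there are long chords. It now suffices to show that each long chord $\sigma$ crosses a single hyperplane that crosses no other long chord.

Let $p<q$ be the extreme positions of elements of $\mathcal S$ along $\sigma$. By (C1) and (H3), all the hyperplanes with positions in $[p+\Delta,q-\Delta]$ belong to $\mathcal S$. Let $K$ have its position in the non-empty interval $I=[p+3\Delta,q-3\Delta]$. One of the two halfspaces $D_\sigma^\pm(K,2\Delta)$ contains $y$, and the other contains $z$. Let $\sigma'$ be another chord crossing $K$. By Lemma~\ref{lem:Diverge}, the halfspaces $D_{\sigma'}^\pm(K,2\Delta)$ contain neither $y$ nor $z$. So every element of $\mathcal S$ that crosses $\sigma'$ is less than $3\Delta$ positions from $K$, and $\sigma'$ is not long. Consequently, $K$ is single unless \eqref{eq:NotSingle} holds for $K$ and a tube $\theta$ of $\sigma$.

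If $I$ contains the position of a pivot, we take this pivot for $K$. Otherwise, either the first position of $I$ lies in the second half of a block, or the last position of $I$ lies in the first half of a block. By symmetry, assume the former, and let $K$ have position $p+3\Delta$. Its tube $\theta$ in $\sigma$ points backwards, so $\partial B^\ast(K,\theta)$ has position $p+5\Delta-L-1<p$. This hyperplane is not in $\mathcal S$, and $K$ is single.
\end{proof}

For a tree $T$, let $\Hull(T)$ be the convex hull in $X$ of the carriers of its hyperplanes. Given a vertex $y$, say that $J\in T$ is a \emph{sink for $y$} if $y\notin M(J,\theta)$ for every tube $\theta$ at $J$.

Sinks exist. Indeed, start at any $J_0\in T$ and, as long as $y\in M(J,\theta)$ for some tube $\theta$ at the current hyperplane $J$, move along $\theta$. This walk does not backtrack. By \eqref{eq:Branch}, the successive halfspaces $M(J,\theta)$ are strictly nested. They all contain $y$ and miss $N(J_0)$, so the walk stops.

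\begin{lemma}\label{lem:Geometric}
If two walls $T,T'$ cross, then $\Hull(T)\cap\Hull(T')\neq\emptyset$. Moreover, $G$ acts geometrically on $X'$.
\end{lemma}

\begin{proof}
Suppose that a hyperplane separates the two hulls. One of its halfspaces lies on one side of the wall $T$, and the other lies on one side of the wall $T'$. So the walls do not cross. This proves the first assertion.

Next, let $y\in\Hull(T)$, and let $J\in T$ be a sink for $y$. We claim that $d(y,N(J))\leq\kappa\dim X$. Let $D$ be a halfspace that contains $y$ and misses $N(J)$. Since $y\in\Hull(T)$, the halfspace $D$ meets the carrier of some hyperplane of $T$. By Fact~\ref{fact:Tree}, it meets $B^\ast(J,\theta)$ for some tube $\theta$ at $J$. If $D$ missed $\theta$, then both $D$ and its complement would meet both $B^\ast(J,\theta)$ and the complement of $M(J,\theta)$. Then $\partial D$ would be transverse to two strongly separated hyperplanes. So $D$ meets a tube at $J$. Applying this to the smallest member of a chain of such halfspaces, we see that chains have at most $\kappa$ members. Antichains are pairwise transverse, so they have at most $\dim X$ members. The claim follows from Dilworth's theorem.

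Thus each vertex of $X$ lies in only finitely many of the hulls. By the first assertion and the Helly property, the hulls of finitely many pairwise crossing walls have a common vertex. As $G$ acts cocompactly on $X$, families of pairwise crossing walls have bounded size and form finitely many orbits. Hence $X'$ is finite-dimensional. A maximal cube is determined by its hyperplanes, so $X'$ has finitely many orbits of cubes. By Lemma~\ref{lem:Proper}, the vertex-stabilisers of $X'$ are finite.
\end{proof}

Let $y_0,\dots,y_{10}$ be the endpoints of the blocks of a chord $\sigma$. The two ends of a tube lie in the same tree. So exactly one wall separates $y_{j-1}$ from $y_j$, namely the tree of the pivot of the $j$th block. Hence $y_0,\dots,y_{10}$ is a path in $X'$.

\begin{lemma}\label{lem:Wide}
Every interior turn of the path $y_0,\dots,y_{10}$ in $X'$ has angle $\geq3$.
\end{lemma}

\begin{proof}
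Let $U$ and $U'$ be the pivots just before and just after $y_j$, and let $T,T'$ be their trees. We show that the walls $T$ and $T'$ are strongly separated. Let $E$ be the complement of $D^+_\sigma(U,2\Delta)$, and let $E'$ be the complement of $D^-_\sigma(U',2\Delta)$. These halfspaces are disjoint, and more than $3\Delta$ hyperplanes of $\sigma$ separate them. No tube at $U$ or $U'$ lies in $\sigma$. So Lemma~\ref{lem:Diverge} and Fact~\ref{fact:Tree} give $\Hull(T)\subset E$ and $\Hull(T')\subset E'$. In particular, $T$ and $T'$ are distinct and do not cross.

Suppose that a wall $T''$ crosses both. By Lemma~\ref{lem:Geometric}, $\Hull(T'')$ meets $E$ and $E'$. So the carriers of the hyperplanes of $T''$ contain vertices $v\in E$ and $v'\in E'$.

First, assume that $T''$ contains a tube of $\sigma$, with ends $J,J'$. By symmetry, we may assume that this tube lies before $y_j$. Then $E'$ is contained in both $D^+_\sigma(J,2\Delta)$ and $D^+_\sigma(J',2\Delta)$. All the other tubes at $J$ and $J'$ lie in other chords. By Lemma~\ref{lem:Diverge} and Fact~\ref{fact:Tree}, no carrier of a hyperplane of $T''$ meets $E'$. This is a contradiction.

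Now assume that $T''$ contains no tube of $\sigma$. Let $J\in T''$ be a sink for $y_j$, and let $\theta$ be a tube at $J$. Let $D\subset M(J,\theta)$ be the halfspace bounded by the hyperplane of $\theta$ that lies $\Delta$ positions beyond $\partial M(J,\theta)$. The chord $\sigma$ contains $y_j\notin M(J,\theta)$, so it misses $D$ by (C2). The hyperplanes $\partial D$ and $\partial B^\ast(J,\theta)$ are strongly separated. By (H1), no hyperplane of $\sigma$ crosses $B^\ast(J,\theta)$.

By Fact~\ref{fact:Tree}, we can join $v$ to $v'$ inside the union of $N(J)$, at most two tubes $\theta$ at $J$, and the corresponding halfspaces $B^\ast(J,\theta)$. At most $\Delta$ hyperplanes of $\sigma$ cross $N(J)$, by (C1). At most $\Delta$ of them cross each tube, by (C2). So at most $3\Delta$ hyperplanes of $\sigma$ separate $v$ from $v'$, again a contradiction.
\end{proof}

\subsection{Proofs of the main results}

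\begin{proof}[Proof of Theorem~\ref{thm:Hooked}]
By Lemma~\ref{lem:Radical}, we may assume that $F$ is trivial. By Lemma~\ref{lem:Geometric}, $G$ acts geometrically on $X'$. The geodesics $\sigma_1,\dots,\sigma_6$ give six paths of length ten in $X'$, starting at $x$ and ending in $Gx$.

Their sixty edges have trivial stabilisers and lie in distinct orbits. Indeed, suppose that $g$ sends one of them to one of them. By Lemma~\ref{lem:Proper}, the vertices of $X$ inject into $X'$, so $g$ sends the endpoints of one block to the endpoints of the other in $X$. The two blocks then cross the same hyperplanes after translation. By (C2), $g=1$ and the blocks coincide.

Add spikes to $X'$ at the orbit of $x$, and extend each of the six paths by a spike at both ends. We obtain six loops of length twelve at a vertex $o$ with trivial stabiliser. With corners at $y_1,y_2,y_8,y_9$, the five subpaths have lengths $2,1,6,1,2$. So these loops are hooks of width two.

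It remains to check admissibility. All the turns have angle $\geq 3$, by Lemma~\ref{lem:Wide} and because spikes are isolated in links. So a cycle of length $\leq3$ through an added edge must use the edges or paths added for two different turns, and these turns must share a direction. By the previous paragraphs, the shared direction is a spike. Then both turns are flat, and the cycle has length at least four.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Common}]
Take the quotients of the two groups by their maximal finite normal subgroups. By Theorem~\ref{thm:Hooked}, they are $d$-hooked for every sufficiently large $d$. Apply Proposition~\ref{prop:Common} to them and to the given cubulable group.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Quotients}]
By Theorem~\ref{thm:Hooked}, some quotient of $A$ is $d$-hooked for some $d$. Let $n\geq d-1$. The group constructed in the proof of Theorem~\ref{thm:Examples} is $(n+1)$-hooked. Proposition~\ref{prop:Common} gives an $(n+1)$-hooked common quotient of these two groups. It inherits $(\FW_n)$ and the absence of proper finite-index subgroups.
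\end{proof}

\section{Final comments and questions}\label{section:Final}

\paragraph{The dimension may have to grow.} Proposition~\ref{prop:Common} preserves the dimension, but Theorem~\ref{thm:Hooked} does not. This cannot be avoided. Consider the graph product
$$W=\langle g_i\ (i\in\Z/5\Z)\mid g_i^3=[g_i,g_{i+1}]=1\rangle,$$
and let $A=W\rtimes\langle\rho\rangle$, where $\rho$ has order five and $\rho g_i\rho^{-1}=g_{i+1}$. This is one of the virtual graph products of \cite[Section~3.1]{Gen}. It is a non-elementary hyperbolic group, cubulable in dimension two.

\begin{prop}\label{prop:Rigid}
If $A$ acts with unbounded orbits on a median graph of dimension $\leq2$, then $W$ acts faithfully.
\end{prop}

\noindent
So an infinite quotient of $A$ that is cubulable in dimension $\leq2$ contains $W$ with finite index, and hence has proper finite-index subgroups. In particular, $A$ and $S^{\ast6}$ are acylindrically hyperbolic and cubulable in dimension two, but no infinite common quotient is cubulable in dimension $\leq 2$.

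\begin{proof}[Proof of Proposition~\ref{prop:Rigid}]
Subdivide the graph. The sets $F_i=\Fix(g_i)$ are convex by Lemma~\ref{lem:Elliptic}(b). Choose $z_0\in F_0\cap F_1$, and set $z_i=\rho^iz_0$. If $F_0$ met $F_2$, then the $F_i$ would pairwise intersect, and $W$ would fix a vertex. So some hyperplane separates $F_0$ from $F_2$. Take its side that does not contain $z_3$, and translate it by the powers of $\rho$. We obtain halfspaces $D_i\supset F_i$ such that $D_i$ contains $z_{i-1}$ and $z_i$, and no other $z_j$.

The vertices $z_j$ show that $\partial D_i$ and $\partial D_{i+1}$ are transverse. As the dimension is at most two, $\partial D_i$ and $\partial D_{i+2}$ are not transverse. Three of their four quadrants contain some $z_j$, so $D_i\cap D_{i+2}=\emptyset$.

The hyperplanes $\partial D_{i\pm1}$ cross $F_i$, so $g_i$ preserves $D_{i\pm1}$. Let $g\in\{g_i,g_i^2\}$. Both $\partial D_i$ and $g\partial D_i$ are transverse to $\partial D_{i+1}$, so they are not transverse to each other. The halfspaces $D_i^c$ and $gD_i^c$ both miss $F_i$ and lie at the same distance from $z_i$, so they are equal or disjoint. If they were equal, $g$ would fix the projection of $z_i$ onto $D_i^c$, which is not in $F_i$. Hence $gD_i^c\subset D_i$.

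By the Helly property, some vertex $z$ lies in all the $D_i^c$. We claim that $uz\in D_i^c$ whenever no reduced word for $u\in W$ begins with a power of $g_i$. We argue by induction on the length of $u$, the case $u=1$ being clear. Write $u=g_j^ku'$ in reduced form, so that $j\neq i$. By induction, $u'z\in D_j^c$, hence $uz\in D_j$. If $j=i\pm2$, then $D_j\subset D_i^c$. If $j=i\pm1$, then no reduced word for $u'$ begins with a power of $g_i$. So $u'z\in D_i^c$, and $g_j$ preserves $D_i^c$. This proves the claim. The same computation shows that every $u\neq1$ sends $z$ into some $D_j$, so $uz\neq z$.
\end{proof}

\noindent
Our proof of Theorem~\ref{thm:Hooked} gives a dimension that depends on the lengths of the chords. We do not know whether this dependence is necessary.

\begin{question}
Can the dimension in Theorem~\ref{thm:Hooked}, and hence the threshold in Corollary~\ref{cor:Quotients}, be bounded in terms of the dimension of a cubulation of the group?
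\end{question}

\paragraph{Simple groups.} One cannot ask for a simple group in Theorem~\ref{thm:Examples}. Indeed, let $Q$ be an infinite group with the three listed properties, acting geometrically and essentially in dimension $n+1$. If the median graph were a non-trivial product, then $Q$ would preserve the factors and would fail $(\FW_n)$. So the graph is irreducible. By rank rigidity \cite{CS}, $Q$ is acylindrically hyperbolic, and hence it is not simple \cite{DGO}. Our methods say nothing about \cite[Question~4.8]{Gen}, which asks for embeddings into simple cubulable groups. They also leave open the following weaker question.

\begin{question}
For every $n\geq1$, is there an infinite simple cubulable group satisfying $(\FW_n)$?
\end{question}

\addcontentsline{toc}{section}{References}
{\footnotesize
\begin{thebibliography}{AMS16}

\bibitem[Ago13]{Agol} I. Agol. The virtual Haken conjecture (with an appendix by I. Agol, D. Groves and J. Manning). \emph{Doc. Math.} 18, 2013.

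\bibitem[AH22]{AH} G. Arzhantseva and M. Hagen. Acylindrical hyperbolicity of cubical small cancellation groups. \emph{Algebr. Geom. Topol.} 22, 2022.

\bibitem[AJW25]{AJW} M. Arenas, K. Jankiewicz and D. Wise. Cubical small-cancellation quotients of non-products. arXiv:2509.13447.

\bibitem[AMS16]{AMS} Y. Antol\'in, A. Minasyan and A. Sisto. Commensurating endomorphisms of acylindrically hyperbolic groups and applications. \emph{Groups Geom. Dyn.} 10, 2016.

\bibitem[BH99]{BH} M. Bridson and A. Haefliger. \emph{Metric spaces of non-positive curvature}. Springer, 1999.

\bibitem[BHS17]{BHS} J. Behrstock, M. Hagen and A. Sisto. Hierarchically hyperbolic spaces I: curve complexes for cubical groups. \emph{Geom. Topol.} 21, 2017.

\bibitem[BM00]{BM} M. Burger and S. Mozes. Lattices in product of trees. \emph{Publ. Math. IH\'ES} 92, 2000.

\bibitem[Bri01]{Bridson} M. Bridson. Length functions, curvature and the dimension of discrete groups. \emph{Math. Res. Lett.} 8, 2001.

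\bibitem[CN05]{CN} I. Chatterji and G. Niblo. From wall spaces to CAT(0) cube complexes. \emph{Internat. J. Algebra Comput.} 15, 2005.

\bibitem[CS11]{CS} P.-E. Caprace and M. Sageev. Rank rigidity for CAT(0) cube complexes. \emph{Geom. Funct. Anal.} 21, 2011.

\bibitem[DGO17]{DGO} F. Dahmani, V. Guirardel and D. Osin. Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces. \emph{Mem. Amer. Math. Soc.} 245, 2017.

\bibitem[FH21]{FH} E. Fioravanti and M. Hagen. Deforming cubulations of hyperbolic groups. \emph{J. Topol.} 14, 2021.

\bibitem[FW21]{FW} D. Futer and D. Wise. Cubulating random quotients of hyperbolic cubulated groups. arXiv:2106.04497.

\bibitem[Gen23]{Gen} A. Genevois. Examples of cubulable groups with fixed-point properties. arXiv:2311.12402.

\bibitem[Hag07]{Haglund} F. Haglund. Isometries of CAT(0) cube complexes are semi-simple. arXiv:0705.3386.

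\bibitem[Hag14]{Hagen} M. Hagen. Weak hyperbolicity of cube complexes and quasi-arboreal groups. \emph{J. Topol.} 7, 2014.

\bibitem[Hul16]{Hull} M. Hull. Small cancellation in acylindrically hyperbolic groups. \emph{Groups Geom. Dyn.} 10, 2016.

\bibitem[Jan19]{Jan} K. Jankiewicz. Lower bounds on cubical dimension of $C'(1/6)$ groups. arXiv:1901.00930.

\bibitem[JW21]{JW} K. Jankiewicz and D. Wise. Cubulating small cancellation free products. arXiv:2111.03948.

\bibitem[MS14]{MS} A. Martin and M. Steenbock. A combination theorem for cubulation in small cancellation theory over free products. arXiv:1409.3678.

\bibitem[Mun24]{Mun} Z. Munro. Random groups are not $n$-cubulated. arXiv:2403.08522.

\bibitem[Osi16]{Osin} D. Osin. Acylindrically hyperbolic groups. \emph{Trans. Amer. Math. Soc.} 368, 2016.

\bibitem[Rip82]{Rips} E. Rips. Subgroups of small cancellation groups. \emph{Bull. London Math. Soc.} 14, 1982.

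\bibitem[Rol98]{Roller} M. Roller. \emph{Poc sets, median algebras and group actions}. Habilitationsschrift, Regensburg, 1998.

\bibitem[Sag95]{Sageev} M. Sageev. Ends of group pairs and non-positively curved cube complexes. \emph{Proc. London Math. Soc.} 71, 1995.

\bibitem[Sis16]{Sisto} A. Sisto. Quasi-convexity of hyperbolically embedded subgroups. \emph{Math. Z.} 283, 2016.

\bibitem[Wis04]{Wise04} D. Wise. Cubulating small cancellation groups. \emph{Geom. Funct. Anal.} 14, 2004.

\bibitem[Wis21]{Wise21} D. Wise. \emph{The structure of groups with a quasiconvex hierarchy}. Annals of Mathematics Studies 209, 2021.

\end{thebibliography}}

\end{document}
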